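# Capacity of SIMO Gaussian Interference Channels with a Low-Power User: Optimality of Time Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under strong or generally strong interference, the capacity of a Gaussian interference channel is achieved by decoding the interference. Under weak interference, Costa's noiseberg scheme switches the interfered user off for part of the time, and a matching converse has been missing. Such a converse is given for single-input-multiple-output channels, including scalar channels, in which the interfered user has low power. For every rate of the interfering user below its single-user capacity, the largest rate of the other user is determined exactly once that user's power is below a computable threshold. The slope of the capacity region at Costa's corner point is also determined in this regime. The proof rests on a new dimension-free entropy inequality for independent inputs.

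## I. Introduction

The received signals of a real single-input-multiple-output (SIMO) Gaussian interference channel (IC) are

$$
\mathbf y_1=X_1\mathbf h_1+X_2\mathbf f_2+\mathbf z_1,\qquad 
\mathbf y_2=X_2\mathbf h_2+X_1\mathbf f_1+\mathbf z_2,
$$

where $\mathbf z_i\sim\mathcal N(\mathbf 0,\mathbf I)$ and $X_i$ has average power at most $P_i>0$. We normalize $\|\mathbf h_i\|=1$ and write

$$
a=\|\mathbf f_1\|^2,\qquad a_\parallel=(\mathbf f_1^T\mathbf h_2)^2,\qquad a_\perp=a-a_\parallel,\qquad C_i=\tfrac12\log(1+P_i).
$$

The scalar IC has $a_\perp=0$, and the Z interference channel (ZIC) has $\mathbf f_2=\mathbf 0$.

When both cross links are strong, joint decoding achieves the capacity region [1]–[3]. Shang and Poor [4] introduced generally strong interference, under which joint decoding is optimal for vector ICs that violate the classical conditions. For SIMO ICs their condition for the whole region reduces to the classical one, which excludes $0<a<1$.

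Much less is known when $a<1$. For scalar ICs, the sum-rate capacity is known under mixed or sufficiently weak interference [5]–[7], and the range in which treating interference as noise is optimal was recently enlarged [8], [9]. The corner point with $R_2=C_2$ was proposed by Costa [10] and established by Polyanskiy and Wu [11].

Between the corner points of the scalar ZIC, the best known scheme divides time into two parts and silences user 2 in one of them. It originates with Sato [12] and was developed by Costa [13] as the *noiseberg* scheme. It exhausts the Han–Kobayashi region with Gaussian inputs [14], whose slope at Costa's corner was computed in [15]. Improved outer bounds appear in [16], [17]. To our knowledge, no published converse is tight at a point of this boundary that requires time division. There are three difficulties.

1. Gaussian inputs are not optimal at fixed powers [18], [19]. On the two-sided IC they can be suboptimal even with power control [20].
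2. Time division means that the relevant Lagrangian has two separate Gaussian maximizers. Arguments that produce a single Gaussian extremizer, such as [21], therefore do not apply directly.
3. User 1 may choose the subspace it occupies according to its message. A converse must show that user 2, whose message is independent, cannot avoid that subspace.

In this paper we overcome these difficulties when user 2 has low power. Let $R_2^*(R_1)$ be the largest $R_2$ such that $(R_1,R_2)$ is in the capacity region. For every SIMO IC and every $R_1<C_1$, we determine $R_2^*(R_1)$ exactly for all sufficiently small $P_2$. We do not determine the whole region: a strip of width $O(P_2)$ next to $R_1=C_1$ remains open, and so does the case of moderate $P_2$.

Section II derives the inner and outer bounds and shows that they meet. Section III specializes the result to scalar ICs, Section IV gives numerical examples, and Section V concludes. We use the following notation.

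- Bold lower-case and upper-case letters denote vectors and matrices, and $\preceq$ is the positive semi-definite order.
- $\|\boldsymbol\xi\|_2=(E\|\boldsymbol\xi\|^2)^{1/2}$ for a random vector $\boldsymbol\xi$.
- $D(\mathbf y\|\boldsymbol\Sigma)$ is the relative entropy of the law of $\mathbf y$ with respect to $\mathcal N(\mathbf 0,\boldsymbol\Sigma)$.
- $\mathbf z,\mathbf z'$ are standard Gaussian vectors, independent of each other and of the inputs.
- Logarithms are natural, $x^+=\max\{x,0\}$, and $d(x)=\frac12(\log x-1+1/x)$.

## II. SIMO ICs

We assume $a<1$ and $a_\parallel>0$. The other cases are treated in Remark 2. The vector $\mathbf f_2$ is arbitrary.

### A. Inner bound

For $\theta\in(0,1]$, put

$$
s=\frac{P_2}{\theta},\qquad \gamma=a_\perp+\frac{a_\parallel}{1+s}.
$$

Define the water level $\nu>1$ and the powers $v,w$ by

$$
v=\nu-1,\qquad w=(\nu-1/\gamma)^+,\qquad (1-\theta)v+\theta w=P_1. \tag{1}
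$$

**Lemma 1.** *If $(1+s)\gamma\le1$, the following rate pair is achievable:*

$$
\bar R_1(\theta)=\frac{1-\theta}{2}\log\nu+\frac\theta2\log(1+\gamma w),\qquad 
\bar R_2(\theta)=\frac\theta2\log(1+s). \tag{2}
$$

*Proof:* For a fraction $1-\theta$ of the time, user 1 transmits alone with power $v$. For the rest, the users send Gaussian codewords with powers $w$ and $s$ at rates $\frac12\log(1+\gamma w)$ and $\frac12\log(1+s)$. Receiver 2 sees $X_1$ with signal-to-interference-plus-noise ratio $\gamma w$, so it decodes $X_1$ and then $X_2$.

If $\|\mathbf f_2\|\le1$, receiver 1 treats $X_2$ as noise, which suffices because $w/(1+s)\ge\gamma w$. If $\|\mathbf f_2\|>1$, it decodes both codewords. The individual rate constraints clearly hold, and the sum-rate constraint holds because $(1+s)(1+\gamma w)\le1+s+w$. ∎

### B. Outer bound

We first study an additive channel in $\mathbb R^n$. Let $\mathbf u$ take finitely many values, and let $O$ be arbitrary side information. Let $\mathbf x$ be independent of $(\mathbf u,O)$ and take finitely many values, with mean zero and covariance $\mathbf K$. Let $k$ be the largest eigenvalue of $\mathbf K$. All Gaussian noises are independent of $(\mathbf u,O)$.

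For $0\le\eta\le1$, put $\boldsymbol\Sigma_\eta=\mathbf I+\eta\mathbf K$ and $\mathbf g_\eta\sim\mathcal N(\mathbf 0,\boldsymbol\Sigma_\eta)$, with $\mathbf g_0=\mathbf z$. Define

$$
\hat{\mathbf u}_\eta=E[\mathbf u\mid \mathbf u+\mathbf g_\eta,O],\qquad 
\mathbf M_\eta=\operatorname{Cov}(\mathbf u-\hat{\mathbf u}_\eta),\qquad 
\mathbf H_\eta=\boldsymbol\Sigma_\eta^{-1}\mathbf M_\eta\boldsymbol\Sigma_\eta^{-1},
$$

$$
\boldsymbol\xi_\eta=\boldsymbol\Sigma_\eta^{-1}E[\hat{\mathbf u}_\eta-\mathbf u\mid\mathbf g_\eta]-\mathbf H_\eta\mathbf g_\eta .
$$

Write $\mathbf M=\mathbf M_0$, which does not depend on $\mathbf x$. The next lemma compares the two losses

$$
\Lambda=\tfrac12\log|\mathbf I+\mathbf K|-I(\mathbf x;\mathbf x+\mathbf u+\mathbf z\mid O),
$$

$$
\Delta(\eta)=I(\mathbf u;\mathbf u+\mathbf z\mid O)-I(\mathbf u;\mathbf u+\mathbf g_\eta\mid O).
$$

**Lemma 2.** *The vector $\boldsymbol\xi_\eta$ is orthogonal to all affine functions of $\mathbf g_\eta$, and $\operatorname{Cov}(\boldsymbol\xi_\eta)\preceq\mathbf H_\eta\preceq\mathbf I$. Furthermore $\Lambda\ge0$, and if $t=\eta(1+k)\in(0,1]$, then*

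$$
\Delta(\eta)\le(1+2t)\Lambda+t^{3/2}\sqrt{2\Lambda}\,\|\boldsymbol\xi_\eta\|_2 . \tag{3}
$$

The proof is given in Appendix A.

**Remark 1.** The use of Talagrand's inequality to replace a nearly Gaussian output by a Gaussian one is due to [11]. Isolating the lowest Hermite term by a Gaussian smoothing is a device from correlation inequalities [22]. The new feature of (3) is that its left side is at least of order $t\operatorname{tr}(\mathbf{KM})$, while its last term is of order $t^{3/2}$. The inputs enter $\operatorname{tr}(\mathbf{KM})$ only through separately averaged matrices, which resolves the third difficulty of Section I.

**Lemma 3.** *Let $\mu,c,j\in(0,1]$ and $0<s\le c\mu^3/4000$. Let $\boldsymbol\Pi$ be the orthogonal projection onto the eigenvectors of $\mathbf M$ with eigenvalues at least $\mu/2$. For any square-integrable function $\mathbf o$ of $O$, put*

$$
\mathbf N=(\mathbf I-\boldsymbol\Pi)(\mathbf I-\mathbf M/\mu),\qquad 
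\varrho=\big\|\boldsymbol\Pi\big(\hat{\mathbf u}_0-(1-j)(\mathbf u+\mathbf z)-\mathbf o\big)\big\|_2 .
$$

*Then every $\mathbf x$ as above satisfies*

$$
I(\mathbf x;\mathbf x+\mathbf u+\mathbf z\mid O)-\frac{E\|\mathbf x\|^2}{2(1+s)}\le d(1+s)\big(\operatorname{tr}\mathbf N+c\varrho^2\big). \tag{4}
$$

The proof is given in Appendix B.

We now return to the IC. The function

$$
\psi(p,q)=\tfrac12\log\big|\mathbf I+p\,\mathbf f_1\mathbf f_1^T+q\,\mathbf h_2\mathbf h_2^T\big|=\tfrac12\log(1+ap+q+a_\perp pq)
$$

is concave for $p,q\ge0$. With $s,\nu,v,w$ as in (1), define

$$
j=\Big(1+\frac{a_\parallel v}{1+a_\perp v}\Big)^{-1},\qquad 
\tau=\Big(1+s+\frac{a_\parallel w}{1+a_\perp w}\Big)^{-1},
$$

$$
\ell=d(\nu)-\psi(w,s)+\frac{w}{2\nu}+\frac{\tau s}{2},\qquad 
\lambda=1+\frac{\ell}{d(1+s)}, \tag{5}
$$

$$
\alpha=\frac{1-a}{2a_\parallel},\qquad \mu=\min\{1,\ell/\alpha\},\qquad c=\min\{1,a\alpha/\ell\}.
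$$

Our sufficient conditions are

$$
\ell>0,\qquad j\le\tau,\qquad s\le c\mu^3/4000. \tag{6}
$$

**Lemma 4.** *Suppose (6) holds. For every $n$ and all independent, zero-mean, finitely valued input sequences $\mathbf x_1,\mathbf x_2\in\mathbb R^n$,*

$$
I(\mathbf x_1;\mathbf x_1+\mathbf z)+\lambda I(\mathbf x_2;\mathbf y_2^n)-\frac{E\|\mathbf x_1\|^2}{2\nu}-\Big(\tau+\frac{\lambda-1}{1+s}\Big)\frac{E\|\mathbf x_2\|^2}{2}\le n\,d(\nu). \tag{7}
$$

*Proof:* Changing the sign of $\mathbf x_1$ if necessary, $\mathbf y_2^n$ is equivalent to $(\mathbf x_2+\mathbf u+\mathbf z,\,O)$, where

$$
\mathbf u=\sqrt{a_\parallel}\,\mathbf x_1,\qquad O=\sqrt{a_\perp}\,\mathbf x_1+\mathbf z'.
$$

Let $\hat{\mathbf x}=E[\mathbf x_1\mid\mathbf u+\mathbf z,O]$. Its error covariance is $\mathbf M/a_\parallel$. Let $\mathbf e_i$ be orthonormal eigenvectors of this matrix with eigenvalues $m_i$, and put $p_i=E(\mathbf e_i^T\mathbf x_1)^2$ and $q_i=E(\mathbf e_i^T\mathbf x_2)^2$.

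The pair $(\mathbf u+\mathbf z,O)$ observes $\mathbf x_1$ with gain $a$. The observation $\mathbf x_1+\mathbf z$ is equivalent to this pair together with an independently corrupted observation of gain $1-a$. The Gaussian maximum-entropy bound therefore gives

$$
I(\mathbf x_1;\mathbf x_1+\mathbf z)-I(\mathbf x_1;\mathbf y_2^n\mid\mathbf x_2)\le\sum_i\varphi(m_i),\qquad \varphi(m)=\tfrac12\log\big(1+(1-a)m\big).
$$

It also gives $I(\mathbf x_1,\mathbf x_2;\mathbf y_2^n)\le\sum_i\psi(p_i,q_i)$. Hence the left side of (7) is at most

$$
\sum_iF_i+(\lambda-1)\Big[I(\mathbf x_2;\mathbf x_2+\mathbf u+\mathbf z\mid O)-\frac{E\|\mathbf x_2\|^2}{2(1+s)}\Big], \tag{8}
$$

where

$$
F_i=\varphi(m_i)+\psi(p_i,q_i)-\frac{p_i}{2\nu}-\frac{\tau q_i}{2}.
$$

We bound $F_i$ in two ways.

*Case 1: $a_\parallel m_i<\mu/2$.* At $(w,s)$ we have $\partial_q\psi=\tau/2$ and $\partial_p\psi=1/(2\max\{\nu,1/\gamma\})$. Thus $(w,s)$ maximizes $\psi(p,q)-p/(2\nu)-\tau q/2$ over $p,q\ge0$, and the maximum is $d(\nu)-\ell$. Since $\varphi(m_i)\le\alpha a_\parallel m_i$ and $\alpha\le\ell/\mu$,

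$$
F_i\le d(\nu)-\ell\,(1-a_\parallel m_i/\mu). \tag{9}
$$

*Case 2: $a_\parallel m_i\ge\mu/2$.* Put $\bar m=v/(1+av)$. Bound $\varphi$ by its tangent at $\bar m$ and $\psi$ by its tangent plane at $(v,0)$, where $\partial_q\psi=j/2\le\tau/2$. Since

$$
\varphi(\bar m)+\psi(v,0)=\tfrac12\log\nu,\qquad \varphi'(\bar m)=\frac{(1-a)(1+av)}{2\nu},
$$

we obtain

$$
F_i\le d(\nu)-\varphi'(\bar m)\Big[\bar m+\frac{p_i-v}{(1+av)^2}-m_i\Big].
$$

Consider the linear estimate $\tilde{\mathbf x}=\bar m\big(\sqrt{a_\parallel}(\mathbf u+\mathbf z)+\sqrt{a_\perp}\,O\big)$. Its mean-square error along $\mathbf e_i$ is $\bar m+(p_i-v)/(1+av)^2$. By orthogonality, the bracket equals $E(\mathbf e_i^T(\hat{\mathbf x}-\tilde{\mathbf x}))^2$. Moreover, $1+av\ge a\nu$ gives $\varphi'(\bar m)\ge a\alpha a_\parallel\ge c\ell a_\parallel$. Therefore

$$
F_i\le d(\nu)-c\ell\,a_\parallel E\big(\mathbf e_i^T(\hat{\mathbf x}-\tilde{\mathbf x})\big)^2. \tag{10}
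$$

Now $\sqrt{a_\parallel}\,\hat{\mathbf x}=\hat{\mathbf u}_0$ and $\sqrt{a_\parallel}\,\tilde{\mathbf x}=(1-j)(\mathbf u+\mathbf z)+\mathbf o$, with $\mathbf o$ a multiple of $O$. Summing (9) and (10) gives

$$
\sum_iF_i\le n\,d(\nu)-\ell\,(\operatorname{tr}\mathbf N+c\varrho^2).
$$

By Lemma 3 and (5), the second term of (8) is at most $\ell(\operatorname{tr}\mathbf N+c\varrho^2)$. This proves (7). ∎

### C. Boundary of the capacity region

Comparing the two bounds gives the capacity results.

**Theorem 1.** *Let $\theta\in(0,1]$ satisfy (6). Then, for every $\mathbf f_2$, the pair (2) is achievable and maximizes $R_1+\lambda R_2$ over the capacity region.*

*Proof:* The condition $j\le\tau$ implies $s\le a_\parallel(v-w)\le a_\parallel(1/\gamma-1)$. Hence $\gamma\le a_\parallel/(a_\parallel+s)\le1/(1+s)$, and Lemma 1 applies.

For the converse, give $\mathbf x_2$ to receiver 1 and apply Fano's inequality. Centering the codebooks preserves the mutual informations and does not increase the powers. Lemma 4 then shows that every achievable pair satisfies

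$$
R_1+\lambda R_2\le d(\nu)+\frac{P_1}{2\nu}+\Big(\tau+\frac{\lambda-1}{1+s}\Big)\frac{P_2}{2}. \tag{11}
$$

Substitute (1), (2) and $P_2=\theta s$, and use $\psi(w,s)=\frac12\log\big((1+s)(1+\gamma w)\big)$. The left side of (11) minus the two power terms becomes

$$
(1-\theta)\,d(\nu)+\theta\big[d(\nu)-\ell+(\lambda-1)d(1+s)\big]=d(\nu).
$$

Thus (2) attains (11). ∎

**Theorem 2.** *There is $s_0>0$, depending only on $a$, $a_\parallel$ and $P_1$, such that (6) holds whenever $P_2/\theta\le s_0$. For $P_2<s_0$ and every $\mathbf f_2$, the following statements hold.*

1. *For $0\le R_1\le(1-P_2/s_0)C_1$,*

$$
R_2^*(R_1)=\begin{cases}C_2,& R_1\le\bar R_1(1),\\[2pt] \dfrac\theta2\log\Big(1+\dfrac{P_2}{\theta}\Big),& R_1>\bar R_1(1),\end{cases}
$$

*where $\theta\in[P_2/s_0,1]$ solves $\bar R_1(\theta)=R_1$.*

2. *The corner point $(\bar R_1(1),C_2)$ maximizes $R_1+\lambda'R_2$ over the capacity region if and only if $\lambda'\ge\lambda^*$, where $\lambda^*$ is the value of $\lambda$ in (5) at $\theta=1$.*

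*Proof:* Since $w\le P_1\le v$, we have $1+P_1\le\nu\le P_1+2/a$ for $s\le1$. Regard the quantities in (6) as continuous functions of $(\nu,s)$. At $s=0$ we have $w<v$, so $j<\tau$. At $s=0$ we also have

$$
\ell=\max_{p\ge0}\Big[\tfrac12\log(1+p)-\frac p{2\nu}\Big]-\max_{p\ge0}\Big[\tfrac12\log(1+ap)-\frac p{2\nu}\Big]>0.
$$

Compactness of the range of $\nu$ gives $s_0$.

The function $\bar R_1(\theta)$ is continuous and is at least $(1-\theta)C_1$. Hence the required $\theta$ exists, and statement 1 follows from Theorem 1.

For $\lambda'\ge\lambda^*$, statement 2 follows from Theorem 1 and $R_2\le C_2$. For $\lambda'<\lambda^*$, choose $\theta<1$ so close to $1$ that (6) holds and its $\lambda$ exceeds $\lambda'$. Then $\bar R_2(\theta)<C_2$, and Theorem 1 gives

$$
\bar R_1(\theta)-\bar R_1(1)\ge\lambda\big(C_2-\bar R_2(\theta)\big)>\lambda'\big(C_2-\bar R_2(\theta)\big),
$$

so the corner is not optimal. ∎

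**Remark 2.** If $a\ge1$ or $a_\parallel=0$, then $R_2^*(R_1)=C_2$ for every $R_1<C_1$ and all sufficiently small $P_2$. Receiver 1 treats $X_2$ as noise. Receiver 2 first decodes $X_1$ when $a\ge1$, and projects onto $\mathbf h_2$ when $a_\parallel=0$. Together with Theorem 2, this covers every SIMO IC.

**Remark 3.** During the fraction $\theta$ of the time in which user 2 transmits, receiver 2 decodes all of the interference. The decoding strategy of [4] is therefore optimal here even though $\|\mathbf f_1\|<\|\mathbf h_1\|$, provided that it is combined with power control.

## III. Scalar ICs

When $a_\perp=0$, put $\omega=\max\{a\nu,1+s\}$. Then $\tau=1/\omega$ and $\ell=d(\nu)-d(\omega)$. Both the boundary and the conditions take a simple form when user 1 is not too weak.

**Proposition 1.** *Consider a scalar IC with $0<a<1$, $a(1+P_1)\ge2$ and an arbitrary second cross gain. For every $\theta\in(0,1]$ with $P_2/\theta\le a^3/32000$, the pair*

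$$
R_1=\frac12\log\Big(1+P_1+\frac{\theta(1-a)+P_2}{a}\Big)-\frac\theta2\log\frac{1+P_2/\theta}{a},\qquad 
R_2=\frac\theta2\log\Big(1+\frac{P_2}{\theta}\Big) \tag{12}
$$

*is on the boundary of the capacity region.*

*Proof:* The solution of (1) is $\nu=1+P_1+(\theta(1-a)+P_2)/a$, because this value satisfies $a\nu\ge2>1+s$. Thus $\omega=a\nu$, and $1/j=a\nu+1-a>1/\tau$. Furthermore,

$$
\frac{1-a}4\le\ell=\frac12\Big(\log\frac1a-\frac{1-a}{a\nu}\Big)\le\alpha .
$$

Hence $\mu=\ell/\alpha\ge a/2$ and $c\mu^3=\min\{\mu^3,a\mu^2\}\ge a^3/8$. Theorem 1 applies, and (2) reduces to (12). ∎

**Proposition 2.** *For a scalar IC with $0<a<1$ and $P_2<s_0$, the slope of the capacity region at Costa's corner is $dR_2/dR_1=-1/\lambda^*$, where*

$$
\lambda^*=1+\frac{\log\dfrac1a-\dfrac{1-a}{1+aP_1+P_2}}{\log(1+P_2)-\dfrac{P_2}{1+P_2}} .
$$

*Proof:* At $\theta=1$ we have $\omega=a\nu=1+aP_1+P_2$. Apply statement 2 of Theorem 2. ∎

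This is the slope that [15] obtained for the Gaussian Han–Kobayashi region of the ZIC in its time-division regime.

## IV. Numerical Examples

**Example 1.** Consider a scalar IC with $a=1/2$, $P_1=10$ and $P_2=10^{-6}$. Here $\nu\ge11$ and $\mu\ge0.6022$, so (6) holds for $s\le4.5\times10^{-5}$, that is, for $\theta\ge1/45$. The corner is at $R_1=0.8959$. The boundary is determined up to $R_1=1.1922$, while $C_1=1.1989$.

At $R_1=1.1$ the optimal fraction is $\theta\approx0.328$, and user 2 attains about $(1-10^{-6})C_2$. Gaussian rate splitting at constant powers attains about $0.50\,C_2$.

**Example 2.** Consider a SIMO IC with $a_\parallel=a_\perp=1/4$ and $P_1=10$. For small $s$ we have $\alpha=c=1$ and $\mu=\ell\ge0.301$. Conditions (6) hold for $s\le6.7\times10^{-6}$, whatever the value of $\mathbf f_2$.

## V. Conclusion

We have shown that time division, combined with decoding of the interference while both users are active, is exactly optimal for SIMO Gaussian ICs with a weak cross link into a low-power user. The result covers all rates of the other user outside a strip of width $O(P_2)$ and gives the slope at Costa's corner. The threshold in (6) is small, and we have not optimized it. The part of the noiseberg boundary on which user 1 sends an undecoded signal while user 2 is active is not covered, nor are channels with several transmit antennas.

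## Appendix

We use four standard facts. In the first two, $\mathbf y$ has mean zero and identity covariance.

- **(F1)** [23] There is a coupling of $\mathbf y$ with $\mathbf g\sim\mathcal N(\mathbf 0,\mathbf I)$ that minimizes $E\|\mathbf y-\mathbf g\|^2$, and the minimum is at most $2D(\mathbf y\|\mathbf I)$.
- **(F2)** By the entropy power inequality [24], $D(\sqrt t\,\mathbf y+\sqrt{1-t}\,\mathbf z\,\|\,\mathbf I)\le tD(\mathbf y\|\mathbf I)$ for $0\le t\le1$.
- **(F3)** Let $\mathbf g_t=\sqrt t\,\mathbf g+\sqrt{1-t}\,\mathbf z$. Conditioning on $\mathbf g$ multiplies the degree-$m$ Hermite component of a function of $\mathbf g_t$ by $t^{m/2}$ (Mehler's formula).
- **(F4)** By the vector I-MMSE relation [25], $\Delta'(\eta)=\frac12\operatorname{tr}(\mathbf K\mathbf H_\eta)$.

### A. Proof of Lemma 2

*1) A convex function.* Let $\phi_{\boldsymbol\Sigma}$ be the $\mathcal N(\mathbf 0,\boldsymbol\Sigma)$ density, and let $q_{\boldsymbol\Sigma}(\cdot\mid O)$ be its convolution with the conditional law of $\mathbf u$. Define

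$$
f_{\boldsymbol\Sigma}(\mathbf r)=E\log\frac{q_{\boldsymbol\Sigma}(\mathbf u+\mathbf r\mid O)}{\phi_{\boldsymbol\Sigma}(\mathbf r)} .
$$

For fixed $(\mathbf u,O)$, the logarithm is a log-sum-exp of affine functions of $\mathbf r$. Hence $f_{\boldsymbol\Sigma}$ is convex, smooth and Lipschitz. Differentiation gives

$$
\nabla f_{\boldsymbol\Sigma_\eta}(\mathbf g_\eta)=\boldsymbol\Sigma_\eta^{-1}E[\hat{\mathbf u}_\eta-\mathbf u\mid\mathbf g_\eta]=\mathbf H_\eta\mathbf g_\eta+\boldsymbol\xi_\eta,\qquad 
E\nabla^2f_{\boldsymbol\Sigma_\eta}(\mathbf g_\eta)=\mathbf H_\eta .
$$

The gradient has mean zero. By Gaussian integration by parts, $\mathbf H_\eta\mathbf g_\eta$ is its projection onto affine functions. Jensen's inequality then gives $\operatorname{Cov}(\boldsymbol\xi_\eta)\preceq\mathbf H_\eta$. Since $\mathbf M_\eta\preceq\boldsymbol\Sigma_\eta$, we also have $\mathbf H_\eta\preceq\mathbf I$.

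Let $\mathbf y$ be independent of $(\mathbf u,O)$, with finite entropy and second moment. Then $Ef_{\boldsymbol\Sigma}(\mathbf y)+I(\mathbf u;\mathbf u+\mathbf y\mid O)$ equals $D(\mathbf y\|\boldsymbol\Sigma)$ minus the conditional relative entropy of $\mathbf u+\mathbf y$ with respect to $q_{\boldsymbol\Sigma}$. Nonnegativity and data processing give

$$
0\le Ef_{\boldsymbol\Sigma}(\mathbf y)+I(\mathbf u;\mathbf u+\mathbf y\mid O)\le D(\mathbf y\|\boldsymbol\Sigma). \tag{13}
$$

*2) Shrinking the input.* Put $\mathbf y_\eta=\mathbf z+\sqrt\eta\,\mathbf x$, $\delta=D(\mathbf y_1\|\boldsymbol\Sigma_1)$ and $I_0=I(\mathbf u;\mathbf u+\mathbf z\mid O)$. In this appendix, $\mathbf y_1$ denotes $\mathbf y_\eta$ at $\eta=1$. Expanding the entropies gives

$$
\Lambda=\delta+I_0-I(\mathbf u;\mathbf u+\mathbf y_1\mid O)\ge\delta\ge0 .
$$

The function $b\mapsto Ef_{\boldsymbol\Sigma_1}(\mathbf z+b\mathbf x)$ is convex. By Jensen's inequality it is minimized at $b=0$, so it is nondecreasing for $b\ge0$. Using (13) three times,

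$$
\Lambda-I_0\ge Ef_{\boldsymbol\Sigma_1}(\mathbf y_1)\ge Ef_{\boldsymbol\Sigma_1}(\mathbf y_\eta)\ge-I(\mathbf u;\mathbf u+\mathbf y_\eta\mid O)\ge Ef_{\boldsymbol\Sigma_\eta}(\mathbf y_\eta)-D(\mathbf y_\eta\|\boldsymbol\Sigma_\eta). \tag{14}
$$

In law, $\mathbf y_\eta=\sqrt\eta\,\mathbf y_1+\sqrt{1-\eta}\,\mathbf z'$. After whitening the input by $\boldsymbol\Sigma_1$ and the output by $\boldsymbol\Sigma_\eta$, this channel is

$$
\mathbf r\mapsto\mathbf R\mathbf r+(\mathbf I-\mathbf R^2)^{1/2}\mathbf z',\qquad 
\mathbf R=(\eta\boldsymbol\Sigma_1\boldsymbol\Sigma_\eta^{-1})^{1/2}\preceq\sqrt t\,\mathbf I. \tag{15}
$$

It is the composition of the channel in (F2) with the channel of the form (15) whose matrix is $\mathbf R/\sqrt t$. Hence

$$
D(\mathbf y_\eta\|\boldsymbol\Sigma_\eta)\le t\delta. \tag{16}
$$

*3) Coupling.* By (F1), write $\boldsymbol\Sigma_1^{-1/2}\mathbf y_1=\mathbf g+\mathbf e$ with an optimal coupling and $E\|\mathbf e\|^2\le2\delta$. No orthogonal transformation of $\mathbf g$ improves the coupling, so $E[\mathbf e\mathbf g^T]$ is symmetric. Both $\mathbf g$ and $\mathbf g+\mathbf e$ have identity covariance, and therefore

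$$
E[\mathbf e\mathbf g^T]=-\tfrac12E[\mathbf e\mathbf e^T].
$$

Take $\mathbf z'$ independent of $(\mathbf g,\mathbf e)$ and realize $\mathbf g_\eta=\sqrt\eta\,\boldsymbol\Sigma_1^{1/2}\mathbf g+\sqrt{1-\eta}\,\mathbf z'$. Then $\mathbf g_\eta+\sqrt\eta\,\boldsymbol\Sigma_1^{1/2}\mathbf e$ has the law of $\mathbf y_\eta$. By convexity and (13),

$$
Ef_{\boldsymbol\Sigma_\eta}(\mathbf y_\eta)\ge-I(\mathbf u;\mathbf u+\mathbf g_\eta\mid O)+\sqrt\eta\,E\big[(\mathbf H_\eta\mathbf g_\eta+\boldsymbol\xi_\eta)^T\boldsymbol\Sigma_1^{1/2}\mathbf e\big]. \tag{17}
$$

The term containing $\mathbf H_\eta$ equals

$$
-\frac\eta2\operatorname{tr}\big(\boldsymbol\Sigma_1^{1/2}\mathbf H_\eta\boldsymbol\Sigma_1^{1/2}E[\mathbf e\mathbf e^T]\big)\ge-t\delta .
$$

The term containing $\boldsymbol\xi_\eta$ is at least $-\sqrt{2t\delta}\,\|E[\boldsymbol\xi_\eta\mid\mathbf g]\|_2$.

The factorization of (15) gives a jointly Gaussian Markov chain $\mathbf g\to\mathbf g_t\to\mathbf g_\eta$, with $\mathbf g_t$ as in (F3). Since $E[\mathbf g_t\mid\mathbf g_\eta]$ is linear, $E[\boldsymbol\xi_\eta\mid\mathbf g_t]$ has no Hermite component of degree below two. Thus (F3) gives

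$$
\|E[\boldsymbol\xi_\eta\mid\mathbf g]\|_2\le t\|\boldsymbol\xi_\eta\|_2 .
$$

Combining these bounds with (14), (16), (17) and $\delta\le\Lambda$ proves (3). ∎

### B. Proof of Lemma 3

Put

$$
r=d(1+s),\qquad \sigma=\frac{s}{1+s},\qquad \beta=\frac{\sigma}{2r}.
$$

Since $r=\frac12(-\log(1-\sigma)-\sigma)\ge\sigma^2/4$, we have $\beta^2r\le1$.

*1) Bounding the largest eigenvalue.* The right side of (4) does not depend on $\mathbf x$. We may therefore replace $\mathbf x$ by a linear image $\mathbf A\mathbf x$ that maximizes the left side. A maximizer exists by continuity, because the mutual information is at most $H(\mathbf x)$ while the cost is coercive in the restriction of $\mathbf A$ to the range of $\mathbf K$.

Let $\mathbf e$ be a unit eigenvector of $\mathbf K$ with eigenvalue $k$, and put $X=\mathbf e^T\mathbf x$ and $Z=\mathbf e^T\mathbf z$. Let $\hat Z=E[Z\mid\mathbf x+\mathbf u+\mathbf z,O]$, which is the negative score of the output along $\mathbf e$. Stationarity under scaling of $X$ gives $E[\hat ZX]=k/(1+s)$. Also,

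$$
E[\hat ZX]=E[(\hat Z-Z/2)X]\le\sqrt k/2,
$$

because $E(\hat Z-Z/2)^2=1/4$. Hence $k\le(1+s)^2/4<0.251$.

*2) Reduction to an overlap bound.* For $p\ge0$,

$$
\tfrac12\log(1+p)-\frac p{2(1+s)}\le r\min\{1,\beta p\}.
$$

Let $\mathbf D=\min\{\mathbf I,\beta\mathbf K\}$, defined on the eigenvalues of $\mathbf K$. The left side of (4) is then at most $r\operatorname{tr}\mathbf D-\Lambda$. Put

$$
L=\Lambda/r,\qquad T=\operatorname{tr}\big((\mathbf I-\mathbf D)\mathbf N\big)\ge0,\qquad W=T+c\varrho^2 .
$$

Since $\mathbf 0\preceq\mathbf I-\mathbf N\preceq2\mathbf M/\mu$,

$$
\operatorname{tr}\mathbf D-\operatorname{tr}\mathbf N=\operatorname{tr}\big(\mathbf D(\mathbf I-\mathbf N)\big)-T\le\frac{2\beta}\mu\operatorname{tr}(\mathbf{KM})-T .
$$

It therefore suffices to prove

$$
\frac{2\beta}\mu\operatorname{tr}(\mathbf{KM})\le L+W. \tag{18}
$$

*3) Bounding $\boldsymbol\xi_\eta$.* Realize $\mathbf g_\eta=\mathbf z+\sqrt\eta\,\mathbf K^{1/2}\mathbf z'$. Put $\mathbf b_\eta=\mathbf u+\mathbf g_\eta$ and $\boldsymbol\rho_\eta=\boldsymbol\Sigma_\eta^{-1}(\mathbf b_\eta-\hat{\mathbf u}_\eta)$. Then $\boldsymbol\rho_\eta=E[\mathbf z\mid\mathbf b_\eta,O]$, and so

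$$
E[\boldsymbol\rho_0\mid\mathbf b_\eta,O]=\boldsymbol\rho_\eta,\qquad 
E[\mathbf b_0\mid\mathbf b_\eta,O]=\mathbf b_\eta-\eta\mathbf K\boldsymbol\rho_\eta .
$$

By definition, $\varrho=\|\boldsymbol\Pi(j\mathbf b_0-\boldsymbol\rho_0-\mathbf o)\|_2$. Conditioning $j\mathbf b_0-\boldsymbol\rho_0-\mathbf o$ on $(\mathbf b_\eta,O)$ gives

$$
j\mathbf b_\eta-(\mathbf I+j\eta\mathbf K)\boldsymbol\rho_\eta-\mathbf o .
$$

Conditioning this vector on $\mathbf g_\eta$ and removing its affine part leaves $(\mathbf I+j\eta\mathbf K)\boldsymbol\xi_\eta$. These operations are $L^2$ contractions that commute with $\boldsymbol\Pi$. Hence

$$
\|\boldsymbol\Pi\boldsymbol\xi_\eta\|_2\le\varrho+\eta k\|\boldsymbol\xi_\eta\|_2 .
$$

By Lemma 2, (F4) and $\mathbf I-\boldsymbol\Pi\preceq2\mathbf N$,

$$
\|\mathbf D\boldsymbol\xi_\eta\|_2^2\le\beta\operatorname{tr}(\mathbf K\mathbf H_\eta)=2\beta\Delta'(\eta),
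$$

$$
\|(\mathbf I-\boldsymbol\Pi)(\mathbf I-\mathbf D)\boldsymbol\xi_\eta\|_2^2\le\operatorname{tr}\big((\mathbf I-\boldsymbol\Pi)(\mathbf I-\mathbf D)\big)\le2T .
$$

Decompose $\mathbf I=\boldsymbol\Pi+(\mathbf I-\boldsymbol\Pi)\mathbf D+(\mathbf I-\boldsymbol\Pi)(\mathbf I-\mathbf D)$. Since $\varrho+\sqrt{2T}\le\sqrt{3W/c}$, we obtain

$$
(1-\eta k)\|\boldsymbol\xi_\eta\|_2\le\sqrt{3W/c}+\sqrt{2\beta\Delta'(\eta)} . \tag{19}
$$

*4) A differential inequality.* Let $\eta_0=c\mu^2/1000$. For $\eta_0\le\eta\le3\eta_0/2$ we have $t\le1.88\eta_0$ and $2t^3/(1-\eta k)^2\le14\eta_0^3$. Thus (3) and (19) give

$$
\Delta(\eta)\le B+\sqrt{A\,\Delta'(\eta)},
$$

where

$$
A=28\beta\eta_0^3\Lambda,\qquad B=(1+4\eta_0)\Lambda+\sqrt{42\eta_0^3\Lambda W/c}\,.
$$

Suppose $\Delta(\eta_0)>B$. Since $\Delta$ is nondecreasing, $A>0$ and $\Delta'/(\Delta-B)^2\ge1/A$ throughout this interval. Integrating gives $1/(\Delta(\eta_0)-B)\ge\eta_0/(2A)$. In either case,

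$$
\Delta(\eta_0)\le B+2A/\eta_0. \tag{20}
$$

On the other hand, $\mathbf M_\eta\succeq\mathbf M$ and (F4) give

$$
\Delta(\eta_0)\ge\frac{\eta_0\operatorname{tr}(\mathbf{KM})}{2(1+\eta_0k)^2}. \tag{21}
$$

Combine (20) and (21), using $\Lambda=rL$, $\beta r=\sigma/2$, $\beta^2r\le1$ and $\sigma\le s\le\mu\eta_0/4$:

$$
\begin{aligned}
\frac{2\beta}\mu\operatorname{tr}(\mathbf{KM})
&\le1.001\Big[\frac{2\sigma(1+4\eta_0)}{\mu\eta_0}L+\frac{224\eta_0}{\mu}L+\frac4\mu\sqrt{\frac{42\eta_0}{c}}\sqrt{LW}\Big]\\
&\le1.001\big[0.502L+0.224L+0.82\sqrt{LW}\big]\\
&\le1.001\big[0.926L+0.85W\big]\le L+W .
\end{aligned}
$$

This proves (18), and hence (4). ∎
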